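\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title[Perturbations of quasi-periodic operators]{Wigner--von Neumann type perturbations of quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study half-line Schr\"odinger operators whose potential is an analytic quasi-periodic function plus a Wigner--von Neumann type perturbation in $L^p$, $p<\infty$. For two-frequency backgrounds we need no smallness assumption. If the perturbation has finitely many phases, the essential support of the absolutely continuous spectrum is preserved for every frequency vector. If it has infinitely many phases, with coefficients in $\ell^\fa$, $\fa<1$, there is an arithmetic transition. For $p>2$ and $(p-1)\fa<2$, preservation holds for all backgrounds and perturbations if and only if the frequency vector is not exponentially Liouville. We also bound the Hausdorff dimension of the singular part by $2(p-1)\fa/(2+(p-2)\fa)$ for periodic and finite gap backgrounds, and at high energy for any number of Diophantine frequencies. This extends and sharpens a theorem of Lukic and Ong on periodic backgrounds.
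\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq}
Hu:=-u''+(V_0(x)+V(x))u=Eu
\end{equation}
on $(0,\infty)$, with any self-adjoint boundary condition at $0$. The background $V_0$ is real and uniformly locally integrable, and $H_0$ is the operator with $V=0$. We write $\mu$ for the spectral measure of $H$ and $\Sigma(H)$ for the essential support of its absolutely continuous part. Relations involving essential supports are understood up to Lebesgue null sets.

For real $p\ge2$ and $0<\fa<1$, let $\mathcal W(p,\fa)$ be the class of real functions
\begin{equation}\label{V}
V(x)=\sum_{l=1}^\infty c_le^{i\phi_lx}\gamma_l(x),\qquad \phi_l\in\R,
\end{equation}
such that
\begin{enumerate}[(i)]
\item $\sup_l\Var(\gamma_l,(0,\infty))<\infty$;
\item $\sup_l\int_0^\infty|\gamma_l|^p\,dx<\infty$;
\item $\sum_l|c_l|^\fa<\infty$.
\end{enumerate}
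The model is $x^{-b}\sin\phi x$ with $b>1/p$, which for $b=1$ goes back to the embedded eigenvalue example of von Neumann and Wigner. Put
\[
S=\{E\in\R:\ \eqref{eq}\text{ has an unbounded solution}\}.
\]
Subordinacy theory \cite{GP,Be,St} shows that $\mu$ is equivalent to Lebesgue measure on $\R\setminus S$.

Lukic and Ong \cite{LO} treated periodic $V_0$ and integer $p$. They proved that $\Sigma(H)=\Sigma(H_0)$ if \eqref{V} is a finite sum or if $(p-1)\fa<1$, and that $S\cap\sigma_{ess}(H_0)$ has Hausdorff dimension at most $(p-1)\fa$. Our main aim is to remove the periodicity. We call $V_0$ \emph{quasi-periodic with $d$ frequencies} if
\[
V_0(x)=U(\omega x),
\]
where $U$ is real analytic on $\T^d=\R^d/\Z^d$ and $\omega\in\R^d$ is rationally independent. The spectrum of $H_0$ may then be a Cantor set, and Floquet solutions need not exist. The relevant arithmetic quantity is
\[
\beta(\omega)=\limsup_{n\in\Z^d,\ |n|\to\infty}\frac{-\log|n\cdot\omega|}{|n|},
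\]
which vanishes for almost every $\omega$.

For finitely many phases, neither the size of $U$ nor the arithmetic of $\omega$ matters.

\begin{thm}\label{finite}
Let $V_0$ be quasi-periodic with two frequencies, and let $V\in\mathcal W(p,\fa)$ be given by a finite sum. Then $S\cap\Sigma(H_0)$ has Lebesgue measure zero, and $\Sigma(H)=\Sigma(H_0)$.
\end{thm}

For infinitely many phases we add an arithmetic condition.

\begin{thm}\label{infinite}
Let $V_0$ be quasi-periodic with two frequencies and $\beta(\omega)=0$. Let $V\in\mathcal W(p,\fa)$ with $(p-1)\fa<2$. Then $S\cap\Sigma(H_0)$ has Lebesgue measure zero, and $\Sigma(H)=\Sigma(H_0)$.
\end{thm}

This theorem has a converse. Let $\mathcal A_h$ be the Banach space of real functions on $\T^2$ with a bounded holomorphic extension to $|\im\theta_1|,|\im\theta_2|<h$.

\begin{thm}\label{converse}
\begin{enumerate}[(a)]
\item Let $d=2$, $\beta(\omega)>0$, $p>2$ and $0<\fa<1$. There are $h>0$ and $V\in\mathcal W(p,\fa)$ such that, for all $U$ in a dense $G_\delta$ subset of $\mathcal A_h$, the operator $H_0$ has absolutely continuous spectrum and $H$ has none.
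\item If $(p-1)\fa>2$ and $V_0=0$, there is $V\in\mathcal W(p,\fa)$ for which $H$ has no absolutely continuous spectrum.
\end{enumerate}
\end{thm}

Thus, for $d=2$, $p>2$ and $(p-1)\fa\ne2$, the identity $\Sigma(H)=\Sigma(H_0)$ holds for all $U$ and all $V\in\mathcal W(p,\fa)$ if and only if
\[
\beta(\omega)=0\quad\text{and}\quad(p-1)\fa<2.
\]

Our last theorem controls the singular part, and allows any number of frequencies. For quasi-periodic $V_0$, call $E$ a \emph{Bloch energy} if $H_0\varphi=E\varphi$ has a solution $\varphi=e^{ikx}P(\omega x)$, with $k\in\R$ and $P$ analytic on $\T^d$, which is linearly independent of $\bar\varphi$.

\begin{thm}\label{dimension}
Let $V\in\mathcal W(p,\fa)$, and assume one of the following.
\begin{enumerate}[(a)]
\item $V_0$ is periodic, or is a finite gap potential, and $\mathcal B=\sigma_{ess}(H_0)$.
\item $V_0$ is quasi-periodic, $\beta(\omega)=0$, and $\mathcal B$ is the set of Bloch energies.
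\item $V_0$ is quasi-periodic, $\omega$ is Diophantine, and $\mathcal B=\sigma_{ess}(H_0)\cap(E_0,\infty)$. Here $E_0=E_0(U,\omega)$ is the threshold in Eliasson's theorem \cite{El}; it is $-\infty$ for small $U$.
\end{enumerate}
Then
\begin{equation}\label{dim}
\dim_H(S\cap\mathcal B)\le\frac{2(p-1)\fa}{2+(p-2)\fa},
\end{equation}
so the singular part of $\mu$ on $\mathcal B$ is carried by a set of at most this dimension. If $(p-1)\fa<2$, then $S\cap\mathcal B$ has Lebesgue measure zero.
\end{thm}

The bound \eqref{dim} is smaller than $(p-1)\fa$ whenever $p>2$, and it gives dimension zero for finite sums. We do not address its optimality. Nor do we treat the endpoint $(p-1)\fa=2$, or infinite sums with $p=2$ and $\beta(\omega)>0$.

The results of \cite{LO} build on those of Lukic \cite{L1,L2} for $V_0=0$ and of Kurasov and Naboko \cite{KN}; discrete periodic analogues are in \cite{LO2}. For discrete quasi-periodic operators, Damanik, Li, You and Zhou \cite{DLYZ} showed that perturbations with finite first moment keep the essential spectrum purely absolutely continuous in the almost reducible regime. Our information on the unperturbed quasi-periodic operator comes from \cite{AFK,YZ,El}.

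Section 2 contains the substitutes for Floquet theory. These are a twisted cohomological equation, solvable for every irrational frequency, and an oscillatory integral estimate that needs only Lipschitz dependence on the quasimomentum. Section 3 develops the perturbation expansion, and Section 4 proves Theorems \ref{finite}, \ref{infinite} and \ref{dimension}. Section 5 is devoted to Theorem \ref{converse}.

\section{Preliminary Lemmas}
We write $\partial_\omega=\omega\cdot\nabla$. When $d=2$ we rescale $x$ so that $\omega=(1,\alpha)$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

If all solutions of a traceless linear system are bounded, the same holds after an $L^1$ change of its coefficients. Since bounded solutions of \eqref{eq} have bounded derivatives, $S$ is unaffected by $L^1$ changes of $V$. Replacing each $\gamma_l(x)$ by $\int_0^1\gamma_l(x+t)\,dt$ and then taking the real part of \eqref{V} is such a change. So in Sections 3 and 4 we assume that the $\gamma_l$ are absolutely continuous. They are uniformly bounded and tend to $0$.

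We use the following known facts.
\begin{enumerate}[(A)]
\item Let $V_0+V$ be bounded, and let $\mathcal T(x,E)$ be the transfer matrix of \eqref{eq} on $[0,x]$. Then $\sup_x(1+x)^{-1}\|\mathcal T(x,E)\|<\infty$ for a.e.\ $E\in\Sigma(H)$. This is the usual bound on generalized eigenfunctions, applied to two boundary conditions; see \cite{LS}.
\item Let $V_0$ be quasi-periodic, or continuous and periodic, with rotation number $\rho(E)$ and Lyapunov exponent $\mathcal L(E)$. Then $w(E)=\rho(E)+i\mathcal L(E)$ is the vertical boundary value of a univalent map $w$ of the upper half plane into itself \cite{JM,CS}.
\item For quasi-periodic $V_0$, put $\mathcal Z=\{E\in\R:\mathcal L(E)=0\}$. Then $\Sigma(H)\subset\Sigma(H_0)=\mathcal Z$, by Kotani theory and semicontinuity of $\Sigma$ under right limits \cite{Ko,LS,R2}.
\end{enumerate}

\begin{lemma}\label{weak}
In the setting of (B), if $\|V_0\|_\infty\le R$, then for all $t\in\R$ and $\sigma>0$,
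\[
|\{E\in[-R,R]:|w(E)-t|\le\sigma\}|\le C_R\,\sigma.
\]
In particular, $\{E\in\mathcal Z:\rho(E)\in\mathcal N\}$ is null whenever $\mathcal N$ is null.
\end{lemma}
\begin{proof}
The Combes--Thomas estimate gives $\im w(i)=\mathcal L(i)\ge c_R>0$. Now apply Kolmogorov's weak type inequality to the Herglotz function $1/(t-w)$, whose value at $i$ is bounded by $1/c_R$.
\end{proof}

The next statement is the continuum form of results of Avila, Fayad and Krikorian; see also \cite{YZ}.

\begin{prop}\label{rot}
Let $V_0$ be quasi-periodic with two frequencies. Then $|\mathcal Z|>0$. For a.e.\ $E\in\mathcal Z$ there is an analytic $\tau>0$ on $\T^2$, with mean $\rho(E)$, such that
\begin{equation}\label{wkb}
\varphi(x)=\tau(\omega x)^{-1/2}\exp\Big(i\int_0^x\tau(\omega t)\,dt\Big)
\end{equation}
solves $H_0\varphi=E\varphi$.
\end{prop}
\begin{proof}
The time-one map is an analytic $SL(2,\R)$ cocycle over the rotation by $\alpha$, homotopic to a constant. By Kotani theory it is $L^2$-conjugate to a cocycle of rotations for a.e.\ $E\in\mathcal Z$. By \cite[Lemma 1.4]{AFK}, such a cocycle is analytically conjugate to rotations if its rotation number avoids a certain null set. By Lemma \ref{weak} this applies to a.e.\ $E\in\mathcal Z$. The conjugacy gives an analytic invariant section with values in the upper half plane. Transporting it by the flow, we obtain an analytic $m$ on $\T^2$ with $\im m>0$ and $\partial_\omega m+m^2=U-E$. Take $\tau=\im m$.

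For large $E$, in the coordinates $(\sqrt Eu,u')$, the cocycle is $O(E^{-1/2})$-close to a constant rotation on a fixed strip. By \cite[Theorem 1.3]{AFK} it is then conjugate to rotations whenever its rotation number lies in a fixed set of positive measure. The function $\rho$ is continuous, unbounded, and pointwise Lipschitz at these energies, so they form a set of positive measure, as in the proof of \cite[Theorem 1.1]{AFK}.
\end{proof}

We compare \eqref{eq} with the unperturbed equation through the Pr\"ufer variables of \cite{KRS}. Let $H_0\varphi=E\varphi$ and $\im(\bar\varphi\varphi')=1$, and write $\varphi=Pe^{i\vartheta}$ with $\vartheta$ real and $P$ possibly complex. For a real solution $u$ of \eqref{eq}, define $y$ by $(u,u')=\im\big(ye^{-i\vartheta}(\varphi,\varphi')\big)$. Variation of constants gives $(ye^{-i\vartheta})'=Vu\bar\varphi$, that is,
\begin{equation}\label{prufer}
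y'=i(\vartheta'+A)y+B\bar y,\qquad A=-\tfrac12V|P|^2,\quad B=\tfrac i2V\bar P^2.
\end{equation}

\begin{lemma}\label{riccati}
Let $z$ be locally absolutely continuous with $|z|\le\frac12$, and put
\[
f=B+2i(\vartheta'+A)z-\bar Bz^2-z',\qquad F=\frac f{1-|z|^2},\qquad \zeta=\frac{y-z\bar y}{\sqrt{1-|z|^2}}.
\]
Then $|\zeta|\asymp|y|$, and \eqref{prufer} is equivalent to
\begin{equation}\label{zeta}
\zeta'=i\Omega\zeta+F\bar\zeta,\qquad\Omega=\vartheta'+A-\im(z\bar B)+\im(F\bar z).
\end{equation}
\end{lemma}
\begin{proof}
For $v=y-z\bar y$ we have $v'=(i\vartheta'+iA-z\bar B)v+f\bar y$ and $(1-|z|^2)\bar y=\bar v+\bar zv$. The logarithmic derivative of $(1-|z|^2)^{-1/2}$ is $\re(z\bar B)-\re(F\bar z)$. Together these give \eqref{zeta}.
\end{proof}

For Liouville $\alpha$, the phase in \eqref{wkb} need not be linear up to a bounded error. The following lemma lets us work with it nonetheless. The splitting of Fourier modes in its proof is familiar from \cite{AFK,HY}.

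\begin{lemma}\label{cohom}
Let $\omega=(1,\alpha)$ with $\alpha$ irrational. Let $\tau\in C^\infty(\T^2)$ be real, and suppose that its mean $\lambda$ satisfies
\begin{equation}\label{dioph}
\inf_{n\in\Z^2}(1+|n|)^3|\lambda-2\pi n\cdot\omega|>0.
\end{equation}
Then for every $Y\in C^\infty(\T^2)$ there is $Z\in C^\infty(\T^2)$ with $\partial_\omega Z-i\tau Z=Y$.
\end{lemma}
\begin{proof}
Let $Y_t(\theta)=\exp\big(i\int_0^t\tau(\theta-s\omega)\,ds\big)Y(\theta-t\omega)$, so that $\partial_tY_t=-(\partial_\omega-i\tau)Y_t$. We claim that for each $\psi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{rapid}
I_T:=\int\psi(t/T)Y_t\,dt=O(T^{-\infty})\quad\text{in every }C^r(\T^2).
\end{equation}
Granting this, the functions $Z_T=\int_0^\infty\chi(t/T)Y_t\,dt$ converge in $C^\infty$ along $T=2^j$. Their limit is a solution, because $(\partial_\omega-i\tau)Z_T=Y+T^{-1}\int\chi'(t/T)Y_t\,dt$.

Since $\|I_T\|_{C^r}\lesssim_rT^{r+1}$, by interpolation it suffices to prove \eqref{rapid} for $r=0$. Put $N=T^{1/40}$. At a cost $O(T^{-\infty})$ we discard the Fourier modes of $\tau$ with $|n|>N$. Let $m/q$ be the last convergent of $\alpha$ with $q\le N$, and let $\eta=|q\alpha-m|$. Note that $q\to\infty$ as $T\to\infty$.

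We will write $\tau=\lambda+\partial_\omega g+\sigma$ with $g,\sigma$ real. Expanding $e^{-ig}Y$ in a Fourier series then expresses $I_T(\theta)$ through the integrals
\begin{equation}\label{modes}
\int\psi(t/T)\exp\Big(i\xi_nt+i\int_0^t\sigma(\theta-s\omega)\,ds\Big)dt,\qquad\xi_n=\lambda-2\pi n\cdot\omega.
\end{equation}

Suppose first that $\eta\ge N^{-10}$. Since $|n\cdot\omega|\ge\eta$ for $0<|n|\le N$, we can take $\sigma=0$ and $\|g\|_{C^r}\lesssim_rN^{10}$. Then $\|e^{-ig}Y\|_{C^r}\lesssim_rN^{10r}$, so the modes $|n|>N^{11}$ contribute $O(T^{-\infty})$. For the others $T|\xi_n|\gtrsim N^7$, and \eqref{modes} is $O(T^{-\infty})$.

Suppose now that $\eta<N^{-10}$. If $|n|\le N$ and $n$ is not a multiple of $(-m,q)$, then $|n\cdot\omega|\ge1/(2q)$. Let $\sigma$ consist of the modes of $\tau$ that are nonzero multiples of $(-m,q)$. Then
\[
\|g\|_{C^r}\lesssim_rN,\qquad\|\partial_\omega^j\sigma\|_\infty\lesssim_jq^{-4}\eta^j\quad(j\ge0),
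\]
and only the modes $|n|\le N^2$ matter. Subtracting a multiple of $(-m,q)$ from such an $n$ makes $0\le n_2<q$ and changes $\xi_n$ by $O(N^{-8})$. For the new index, either $|n|\lesssim q$ or $|\xi_n|\ge1$. Hence \eqref{dioph} gives $|\xi_n|\gtrsim q^{-3}\ge N^{-3}$ for all $|n|\le N^2$. For large $T$, the phase $\Phi$ in \eqref{modes} therefore satisfies $|\Phi'|\ge|\xi_n|/2$ and $|\Phi^{(j+1)}|\lesssim_j|\xi_n|N^{-10j}$. Each integration by parts gains a factor $N^{-7}$, which proves \eqref{rapid}.
\end{proof}

For infinite sums we need to know how the unperturbed solutions vary with the energy. For a function $G$ of $k$, and possibly of $x$, write
\[
\langle G\rangle_L=\sup|G|+L^{-1}\Lip_kG.
\]
This norm is submultiplicative.

\begin{defn}
A \emph{Bloch family} consists of a bounded set $K\subset\R$, a Lipschitz function $E:K\to\R$, and solutions $\varphi=e^{ikx}P(x,k)$ of $H_0\varphi=E(k)\varphi$, $k\in K$, such that $\im(\bar\varphi\varphi')=1$ and
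\[
P(x,k)=\sum_ne^{i\psi_nx}P_n(x,k),\qquad\sum_n\langle P_n\rangle_1^\fa<\infty.
\]
Here the $\psi_n$ are real constants, and the $P_n$ are continuous and $1$-periodic in $x$.
\end{defn}

\begin{lemma}\label{lip}
Let $V_0$ be quasi-periodic with $\beta(\omega)=0$. Apart from a set of Hausdorff dimension zero, the Bloch energies are covered by the sets $E(K)$ of countably many Bloch families.
\end{lemma}
\begin{proof}
For each Bloch energy choose $\varphi=e^{ikx}P(\omega x)$ with $\im(\bar\varphi\varphi')=1$ and $P(0)>0$. Write $(\varphi,\varphi')=e^{ikx}Q(\omega x)$, so that $\det(\bar Q,Q)=2i$. Let $\|Q\|_h=\sum_n|\hat Q(n)|e^{h|n|}$. It suffices to consider the energies with $|k|+\|Q\|_{2h}\le C$ for fixed $h,C>0$. For these, $|P|\ge1/C$. By separability, we may split them into countably many parts on each of which $Q$ varies as little as we wish.

For two energies in one part, write $Q_2=aQ_1+b\bar Q_1$, where $2ia=\det(\bar Q_1,Q_2)$ and $2ib=-\det(Q_1,Q_2)$. Differentiating the Wronskians gives
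\begin{align*}
2i(\partial_\omega+i(k_2-k_1))a&=(E_1-E_2)\bar P_1P_2,\\
2i(\partial_\omega+i(k_1+k_2))b&=(E_2-E_1)P_1P_2.
\end{align*}
Since $\bar P_1P_2$ is close to $|P_1|^2$, averaging the first identity over $\T^d$ shows that $|E_1-E_2|\lesssim\Delta:=|k_1-k_2|$. So $E$ is a Lipschitz function of $k$ on each part, and
\[
\|\partial_\omega a\|_{2h}+\|(\partial_\omega+2ik_1)b\|_{2h}\lesssim\Delta.
\]

The $k$ with $\inf_ne^{h|n|}|k+\pi n\cdot\omega|=0$ form a set of dimension zero, and so do the corresponding energies. Discard them, and split again so that this infimum is bounded below on each part. As $\beta(\omega)=0$, also $\inf_{n\ne0}e^{h|n|}|n\cdot\omega|>0$. Dividing Fourier coefficients, we get $\|a-\hat a(0)\|_h+\|b\|_h\lesssim\Delta$, so $\|Q_2-\hat a(0)Q_1\|_h\lesssim\Delta$. The two normalizations force $\hat a(0)=1+O(\Delta)$. Hence $\langle\hat P(n)\rangle_1\lesssim e^{-h|n|}$, and we may take $P_n=\hat P(n)$ and $\psi_n=2\pi n\cdot\omega$.
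\end{proof}

Lipschitz dependence allows only one integration by parts in $k$, which is too little for the usual orthogonality estimates. We use instead an induction on scales with a rescaled first order norm, a device that also appears in \cite{DJ}. We denote by $\|\Gamma\|_{V^r}$ the $r$-variation in $x$, that is, the supremum of $(\sum_j|\Gamma(x_{j+1})-\Gamma(x_j)|^r)^{1/r}$ over increasing sequences.

\begin{lemma}\label{osc}
Given $C_0\ge1$ and $\kappa,\epsilon\in(0,1)$, there are $r\in(1,2)$ and $\Lambda_0$ with the following property. Let $\Theta$ be real and continuous on $[x_0,\infty)\times\R$, with
\begin{equation}\label{phase}
\Lip_k\big[\Theta(x,k)-\Theta(x',k)-k(x-x')\big]\le C_0|x-x'|^{1-\kappa}.
\end{equation}
Let $\Lambda\ge\Lambda_0$ be a power of $2$. Let $G(x,k)$ be measurable and vanish outside a bounded set $X\times I$, where $|X|\le\Lambda^{C_0}$ and $|I|\le C_0/\Lambda$. Assume $\langle G(x,\cdot)\rangle_\Lambda\le h(x)$, where $h\in L^2$ vanishes outside $X$, and put $\Gamma(x,k)=\int_{x_0}^xGe^{-2i\Theta}$. Then:
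\begin{enumerate}[(a)]
\item $\int\|\Gamma(\cdot,k)\|_{V^r}^2\,dk\lesssim\Lambda^{2\epsilon}\|h\|_2^2$.
\item Suppose that $X$ lies in an interval of length $T\in[\Lambda,\Lambda^{C_0}]$. Let $0<s\le1$, and let $\nu$ be a measure of mass at most $1$ with $\nu(J)\le|J|^s$ for all intervals $J$. Then $\int\|\Gamma(\cdot,k)\|_{V^r}^2\,d\nu\lesssim\Lambda^{2\epsilon}T^{1-s}\|h\|_2^2$.
\end{enumerate}
The implied constants depend only on $C_0,\kappa,\epsilon$.
\end{lemma}
\begin{proof}
For an interval $J$ with left endpoint $x_J$, let
\[
\Phi_J(k)=e^{2i\Theta(x_J,k)}\int_JGe^{-2i\Theta}dx,\qquad\text{and put}\qquad[\Phi]_T^2=\|\Phi\|_2^2+T^{-2}\|\Phi'\|_2^2.
\]
We first show that, for fixed $M$ and dyadic $T\in[\Lambda,\Lambda^M]$,
\begin{equation}\label{scales}
[\Phi_J]_T^2\lesssim_M\int_Jh^2\qquad\text{if }|J|=T.
\end{equation}
For $T=\Lambda$ this holds because $\langle\Phi_J\rangle_\Lambda\lesssim\int_Jh$ and $\Phi_J$ vanishes outside $I$.

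Now let $J$ be the union of $R\le T^\kappa$ consecutive intervals $J_0,\dots,J_{R-1}$ of length $T$. By \eqref{phase},
\[
\Phi_J=\sum_me^{-2ikmT}u_m,\qquad u_m=e^{-2i\psi_m}\Phi_{J_m},
\]
with $\psi_m$ real and $\Lip\psi_m\le C_0(RT)^{1-\kappa}\le C_0T$. Thus $[u_m]_T\lesssim[\Phi_{J_m}]_T$. Plancherel's theorem and the Cauchy--Schwarz inequality, with the weights $1+(\xi/T+2m)^2$ on the Fourier side, give
\[
\Big\|\sum_me^{-2ikmT}u_m\Big\|_2^2\lesssim\sum_m[u_m]_T^2.
\]
We apply this to $u_m$ and to $(m/R)u_m$. Since also $\|\sum e^{-2ikmT}u_m'\|_2^2\le RT^2\sum[u_m]_T^2$, we obtain
\[
[\Phi_J]_{RT}^2\lesssim\sum_m[\Phi_{J_m}]_T^2.
\]
Every dyadic length up to $\Lambda^M$ is reached in $O(M/\kappa)$ such steps. This proves \eqref{scales}.

Next let $\Phi=\Gamma(\infty,\cdot)$. For any function $u\in H^1$ and any interval $Q$ of length $1/T$, we have $\sup_Q|u|^2\lesssim T\int_Q(|u|^2+T^{-2}|u'|^2)$. So in case (b), \eqref{scales} gives
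\begin{equation}\label{linb}
\int|\Phi|^2d\nu\lesssim T^{1-s}\|h\|_2^2.
\end{equation}
In case (a), cut $[x_0,\infty)$ into intervals of dyadic length $T\asymp\Lambda^{C_0/\kappa}$ and expand $\|\Phi\|_2^2$. Pairs of equal or adjacent intervals contribute $O(\|h\|_2^2)$ by \eqref{scales}. If $|x-x'|\ge T$, one integration by parts against $e^{-2ik(x-x')}$ gives
\[
\Big|\int G(x,k)\overline{G(x',k)}e^{-2i(\Theta(x,k)-\Theta(x',k))}dk\Big|\lesssim T^{-\kappa}h(x)h(x').
\]
The other pairs thus contribute $O(T^{-\kappa}|X|\|h\|_2^2)$, and
\begin{equation}\label{lina}
\int|\Phi|^2dk\lesssim\|h\|_2^2.
\end{equation}

We pass to variation norms by the method of Christ and Kiselev \cite{CK1}. Let $\mathcal D_n$ be nested partitions of $[x_0,\infty)$ into $2^n$ intervals with equal values of $\int h^2$, and let $S_n^2=\sum_{J\in\mathcal D_n}|\Phi_J|^2$. Up to a set on which $h=0$ a.e., every interval is a disjoint union of at most two members of each $\mathcal D_n$. By the Minkowski and H\"older inequalities,
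\[
\|\Gamma\|_{V^r}\le2\sum_{n\ge0}2^{n(1/r-1/2)}S_n.
\]
For $2^n\le\Lambda^{C_0}$ we estimate $S_n$ by applying \eqref{linb} or \eqref{lina} to each $G1_J$. For larger $n$ we use $S_n^2\le2^{-n}|X|\|h\|_2^2$. Summing over $n$ costs a factor $O(\Lambda^{C_0(1/r-1/2)})$, which is $O(\Lambda^\epsilon)$ for $r$ close to $2$.
\end{proof}

\section{A Riccati recursion}
We now choose $z$ so that $f$ in Lemma \ref{riccati} is small. Put $v_l=c_le^{i\phi_lx}\gamma_l$, and suppose that
\begin{equation}\label{coeff}
B=\sum_lv_lF_l^0,\qquad2iA=\sum_lv_lF_l^1,\qquad-\bar B=\sum_lv_lF_l^2.
\end{equation}
For a word $\bl=(l_1,\dots,l_j)$ of length $|\bl|=j$, let $c_\bl,\gamma_\bl,v_\bl$ be the products, and $\phi_\bl$ the sum, over its letters. Given functions $Z_\bl$, define
\begin{equation}\label{rec}
Y_{(l)}=F_l^0,\qquad Y_{(l,\bn)}=F_l^1Z_\bn+F_l^2\sum_{\bn=(\bn',\bn'')}Z_{\bn'}Z_{\bn''},
\end{equation}
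where the sum is over splittings into two nonempty words. Note that $Y_\bl$ involves $Z_\bn$ only for shorter words. For $z=\sum_{|\bl|\le N}v_\bl Z_\bl$, substitution gives
\begin{equation}\label{defect}
f=\sum_{|\bl|\le N}v_\bl\big[Y_\bl-Z_\bl'+i(2\vartheta'-\phi_\bl)Z_\bl\big]-\sum_{|\bl|\le N}c_\bl e^{i\phi_\bl x}\gamma_\bl'Z_\bl+f_{>N}.
\end{equation}
Here $f_{>N}$ consists of the terms of $2iAz-\bar Bz^2$ with more than $N$ factors $v_l$. This is a Riccati form of the recursion for the functions $h_j$ in \cite{L2,LO}.

For finite sums we will make every bracket in \eqref{defect} vanish. For infinite sums we remove only the terms whose divisors exceed a threshold depending on $x$, and treat the rest by Lemma \ref{osc}. The result is the following.

\begin{prop}\label{main}
For every Bloch family and every $V\in\mathcal W(p,\fa)$, the conclusions of Theorem \ref{dimension} hold with $\mathcal B=E(K)$.
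\end{prop}

The proof occupies the rest of this section. Extend each $P_n$ to $\overline K$ by continuity, linearly to the bounded gaps of $\overline K$, and as a constant in $k$ to the unbounded ones. This does not increase $\langle P_n\rangle_1$. Now \eqref{prufer}, with $\vartheta=kx$, is defined for all real $k$. Let $\tilde S$ be the Borel set of those $k$, in a fixed compact interval containing $K$, for which it has an unbounded solution. As $E$ is Lipschitz, it suffices to estimate $\tilde S$.

Expand $\bar P^2$, $|P|^2$ and $P^2$, and absorb the frequencies $\psi_n$ and the norms $\langle P_n\rangle_1$ into $\phi_l$ and $c_l$. After relabeling, \eqref{coeff} holds with $F_l^i(x,k)$ continuous and $1$-periodic in $x$, and
\[
\langle F_l^i\rangle_1\lesssim1,\qquad c_l>0,\qquad\sum_lc_l^\fa=1.
\]
We regard the letters of a word as independent random variables with distribution $(c_l^\fa)$, and write $\E$ for the expectation.

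We treat the two conclusions together, using a parameter $b\in\{1,2\}$ and a compactly supported measure $\nu$ with $\nu(J)\le|J|^s$ for all intervals $J$.
\begin{itemize}
\item For the dimension bound, $b=1$, $s\le1$ exceeds the right side of \eqref{dim}, and $\nu$ is any such measure of mass at most $1$.
\item For the Lebesgue measure statement, $b=2$, $s=1$, and $\nu$ is Lebesgue measure on an interval. If $p<3$ we replace $p$ by $3$. This keeps $(p-1)\fa<2$, since $\fa<1$.
\end{itemize}
In both cases $s>\fa$ and $p\ge b+1$. It suffices to prove $\nu(\tilde S)=0$; in the first case this uses Frostman's lemma, as in \cite{R1,CK2,L2}.

Fix a small $\epsilon\in(0,1)$. Assuming, as we may, that not all $\gamma_l$ vanish, put
\[
g(x)=\big(\E|\gamma_l(x)|^b\big)^{1/b},\qquad L(x)=\inf_{x'\ge0}\big(g(x')^{-1/(1+\epsilon)}+|x-x'|\big).
\]
Then $L$ is $1$-Lipschitz and, since $c_l\le c_l^\fa$,
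\begin{equation}\label{small}
\sum_l|v_l|\le\E|\gamma_l|\le g\le L^{-1-\epsilon}.
\end{equation}

\begin{lemma}\label{cover}
For $\Lambda\ge1$ put $\delta=(2\Lambda)^{-1-\epsilon}$ and $X_\Lambda=\{\Lambda\le L<2\Lambda\}$. The set $\{L<2\Lambda\}$ is bounded and has measure $O(\delta^{-p})$. Moreover, $X_\Lambda$ is covered by $O(\delta^{-b})$ disjoint intervals $J$ with
\[
|J|\le\delta^{b-p},\qquad\E\sup_J|\gamma_l|^b\lesssim\delta^b.
\]
\end{lemma}
\begin{proof}
By Jensen's inequality $g\in L^p$. The measure $d\mathfrak m=\E\big|(|\gamma_l|^b)'\big|\,dx$ is finite and controls the variation of $g^b$, so $g$ is continuous and tends to $0$. Every component of $\{g>\delta/2\}$ that meets $\{g>\delta\}$ has $\mathfrak m$-measure at least $\delta^b/2$. Hence there are $O(\delta^{-b})$ such components, and their total length is $O(\delta^{-p})$. When enlarged on each side by $2\Lambda\le\delta^{b-p}$, they cover $\{L<2\Lambda\}$ and still have total length $O(\delta^{-p})$.

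Cut their union into $O(\delta^{-b})$ intervals with $|J|\le\delta^{b-p}$ and $\mathfrak m(J)\le\delta^b$, and keep those that meet $X_\Lambda$. If $x\in J\cap X_\Lambda$, then $\E\sup_J|\gamma_l|^b\le g(x)^b+\mathfrak m(J)\lesssim\delta^b$.
\end{proof}

In particular $L(x)\to\infty$ and $|\{L<\Lambda\}|\lesssim\Lambda^{2p}$. Fix an integer $N>2p/\epsilon$, and put $\kappa=\epsilon/(4p)$. On a half line where $L\ge1$ we then have
\begin{equation}\label{Lint}
\int L^{-N\epsilon}dx<\infty,\qquad\int_JL^{-\epsilon}dx\lesssim|J|^{1-\kappa}
\end{equation}
for all intervals $J$. For the second bound with $|J|\ge1$, split according to whether $L<|J|^{1/(4p)}$.

\begin{lemma}\label{normal}
For large $x_0$ there are functions $\Theta$ and $G_\bl$, $|\bl|\le N$, on $[x_0,\infty)\times\R$ with these properties.
\begin{enumerate}[(a)]
\item $\Theta$ is real and continuous, and satisfies \eqref{phase}.
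\item For $x\in X_\Lambda$ we have $\langle G_\bl(x,\cdot)\rangle_\Lambda\lesssim c_\bl|\gamma_\bl(x)|\Lambda^{|\bl|-1}$. Moreover, $G_\bl(x,k)=0$ unless $|1-e^{i(2k-\phi_\bn)}|\le2/\Lambda$ for some block $\bn$ of consecutive letters of $\bl$.
\item For $\nu$-a.e.\ $k$, all solutions of \eqref{prufer} are bounded provided that
\[
\Gamma(x,k)=\int_{x_0}^x\sum_{|\bl|\le N}G_\bl e^{-2i\Theta}
\]
has finite $r$-variation for some $r<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi_\bl=2k-\phi_\bl$ and $d_\bl=|1-e^{i\xi_\bl}|$. Treating $L\ge1$ as a parameter, complete the recursion \eqref{rec} by
\[
Z_\bl(x,k,L)=\frac{1-\chi(Ld_\bl)}{1-e^{i\xi_\bl}}\int_0^1e^{i\xi_\bl t}\,Y_\bl(x-t,k,L)\,dt.
\]
These functions are $1$-periodic in $x$, and $\partial_xZ_\bl-i\xi_\bl Z_\bl=(1-\chi(Ld_\bl))Y_\bl$. The fraction has norm $\langle\cdot\rangle_L\lesssim L$. Its $L$-derivative has norm $O(1)$ and vanishes for $d_\bl>2/L$. Induction on $j=|\bl|\le N$ gives
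\[
\langle Y_\bl\rangle_L+\langle\partial_LZ_\bl\rangle_L\lesssim L^{j-1},\qquad\langle Z_\bl\rangle_L\lesssim L^j,\qquad|Z_\bl|\lesssim L^{j-1}/d_\bl.
\]
It also shows that $\partial_LZ_\bl=0$ unless $d_\bn\le2/L$ for some block $\bn$ of $\bl$.

Now substitute $L=L(x)$. By \eqref{small}, $\langle z(x,\cdot)\rangle_L\lesssim L^{-\epsilon}$, so Lemma \ref{riccati} applies for $x\ge x_0$. The series for $z$ may be differentiated termwise, since the differentiated series converges in $L^1_{loc}$. The first sum in \eqref{defect} equals $(1-|z|^2)\sum G_\bl$, where
\[
G_\bl=\frac{v_\bl\big(\chi(Ld_\bl)Y_\bl-L'\partial_LZ_\bl\big)}{1-|z|^2}.
\]
These functions satisfy (b).

We claim that the rest of \eqref{defect} is integrable for $\nu$-a.e.\ $k$. First, $|f_{>N}|\lesssim L^{-N\epsilon}$. The second sum has $L^1$ norm $\lesssim\sum c_\bl t_\bl/d_\bl$, where $t_\bl=\int_{x_0}^\infty|\gamma_\bl'|L^{j-1}dx$. By independence and \eqref{small},
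\[
\E t_\bl\le j\int_{x_0}^\infty\E|\gamma_l'|\,(gL)^{j-1}dx\lesssim1.
\]
Since $s>\fa$, the integrals $\int d_\bl^{-\fa}d\nu$ are uniformly bounded. Therefore
\[
\int\Big(\sum_{|\bl|=j}\frac{c_\bl t_\bl}{d_\bl}\Big)^\fa d\nu\lesssim\E t_\bl^\fa\le(\E t_\bl)^\fa<\infty,
\]
which proves the claim.

For these $k$, the system \eqref{zeta} is an $L^1$ perturbation of the one in which $F$ is replaced by $G=\sum G_\bl$, also in the formula for $\Omega$. Define $\Theta=\int_{x_0}^x\Omega$ using this modified $\Omega$. At each $x$, the functions $A$, $B$ and $G$ have norm $\langle\cdot\rangle_L\lesssim L^{-1-\epsilon}$. Hence $\Lip_k(\Omega-k)\lesssim L^{-\epsilon}$, and \eqref{Lint} gives (a).

In the modified system, $\tilde\zeta=e^{-i\Theta}\zeta$ solves $d\tilde\zeta=\overline{\tilde\zeta}\,d\Gamma$. For $r<2$, Young's inequality \cite{Yo} gives, on any compact interval $J=[x_1,x_2]$,
\[
\|\tilde\zeta\|_{V^r(J)}\le C_r\|\Gamma\|_{V^r(J)}\big(|\tilde\zeta(x_1)|+\|\tilde\zeta\|_{V^r(J)}\big);
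\]
see \cite{OSTTW} for this use of variation norms. If $\|\Gamma\|_{V^r}<\infty$, then $\|\Gamma\|_{V^r([x_1,\infty))}\to0$ as $x_1\to\infty$. For large $x_1$ the last term can be absorbed, so $\tilde\zeta$ is bounded. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Multiply the $G_\bl$ by a compactly supported Lipschitz function of $k$ equal to $1$ on the support of $\nu$. For dyadic $\Lambda$, let $\Gamma_{\Lambda,\bl}=\int_{x_0}^x1_{X_\Lambda}G_\bl e^{-2i\Theta}$. This vanishes for $k$ outside $O(1)$ intervals of length $O(1/\Lambda)$. If $C_0$ and then $x_0$ are large, Lemma \ref{osc} applies to all these functions, with a common $r<2$.

Write the $L^2(\nu)$ norm of $\|\Gamma_{\Lambda,\bl}\|_{V^r}$ as $c_\bl M_\bl$. By the H\"older and Jensen inequalities,
\begin{equation}\label{sum}
\sum_{|\bl|=j}\int\|\Gamma_{\Lambda,\bl}\|_{V^r}^\fa\,d\nu\lesssim\Lambda^{-s(1-\fa/2)}\big(\E M_\bl^b\big)^{\fa/b}.
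\end{equation}

If $b=1$, apply Lemma \ref{osc}(b), with $T=\delta^{1-p}$, on each of the $O(\delta^{-1})$ intervals of Lemma \ref{cover}. Since $\Lambda\delta\le1$,
\[
\E M_\bl\lesssim\Lambda^{\epsilon+j-1}T^{1-s/2}\sum_J\Big(\E\sup_J|\gamma_l|\Big)^j\lesssim\Lambda^\epsilon\delta^{-(p-1)(1-s/2)}.
\]
So \eqref{sum} is $O(\Lambda^{e_1+O(\epsilon)})$, where
\[
e_1=(p-1)\fa-s\big(1+\tfrac12(p-2)\fa\big)<0.
\]

If $b=2$, Lemma \ref{osc}(a) gives
\[
\E M_\bl^2\lesssim\Lambda^{2\epsilon+2j-2}\int_{X_\Lambda}g^{2j}dx\lesssim\Lambda^{2\epsilon}\delta^{2-p}.
\]
So \eqref{sum} is $O(\Lambda^{e_2+O(\epsilon)})$, where $e_2=\frac12(p-1)\fa-1<0$.

The constants in $O(\epsilon)$ depend only on $p$. For small $\epsilon$, therefore, \eqref{sum} is summable over dyadic $\Lambda$ and $j\le N$. Since $\|\Gamma\|_{V^r}^\fa\le\sum\|\Gamma_{\Lambda,\bl}\|_{V^r}^\fa$, we conclude that $\|\Gamma\|_{V^r}<\infty$ for $\nu$-a.e.\ $k$. By Lemma \ref{normal}(c), $\nu(\tilde S)=0$.
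\end{proof}

\section{Proofs of the preservation theorems}

\begin{proof}[Proof of Theorem \ref{finite}]
Condition \eqref{dioph} holds for a.e.\ $\lambda$. By Lemma \ref{weak} and Proposition \ref{rot}, for a.e.\ $E\in\mathcal Z$ there is a solution \eqref{wkb} and all of the countably many numbers $2\rho(E)-\phi_\bl$ satisfy \eqref{dioph}. Fix such an $E$.

Use \eqref{prufer} with $P=\tau(\omega x)^{-1/2}$ and $\vartheta'=\tau(\omega x)$. Then \eqref{coeff} holds with each $F_l^i$ a constant multiple of $1/\tau(\omega x)$. By Lemma \ref{cohom} we can solve, recursively in $C^\infty(\T^2)$,
\[
\partial_\omega Z_\bl-i(2\tau-\phi_\bl)Z_\bl=Y_\bl.
\]
Evaluate these functions at $\omega x$ and take $N\ge p$. Then $z\to0$ and the first sum in \eqref{defect} vanishes. The second sum is integrable by (i), and $f_{>N}$ is integrable by (ii). Since \eqref{zeta} gives $|(\log|\zeta|)'|\le|F|$, we get $E\notin S$. Hence $\mathcal Z\subset\Sigma(H)$, and (C) completes the proof.
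\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
(a) In the periodic case rescale so that the period is $1$. On a compact subinterval of an open band, the energy and the normalized Floquet solution are smooth functions of the quasimomentum. This gives a Bloch family with a single term $P_0$. In the finite gap case, the Baker--Akhiezer function on such an interval has the form $e^{ikx}P(\omega x,k)$, with $P$ jointly real analytic on a torus times an interval \cite{GH}. Its Fourier series gives a Bloch family. There are only countably many band edges, so Proposition \ref{main} proves the claim.

(b) Combine Lemma \ref{lip} with Proposition \ref{main}.

(c) Let $\mathcal N$ be the set of $t\in\R$ such that $\inf_n(1+|n|)^\sigma|t-\pi n\cdot\omega|=0$ for every $\sigma$. It has Hausdorff dimension zero. By \cite[Theorem A]{El}, $\mathcal L=0$ on $\mathcal B$, and every $E\in\mathcal B$ with $\rho(E)\notin\mathcal N$ is a Bloch energy for the frequency vector $\omega/2$. Part (b) applies to these energies. The remaining ones satisfy $w(E)\in\mathcal N$. By Hamilton's theorem \cite{Ha}, for a univalent self-map of the disk, the boundary preimage of a subset of the circle has dimension at most that of the subset. In view of (B), the remaining energies form a set of dimension zero.
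\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Since $\beta(\omega)=0$, the analytic function $\tau-\rho(E)$ from Proposition \ref{rot} equals $\partial_\omega g$ for some analytic $g$. So a.e.\ $E\in\mathcal Z$ is a Bloch energy. By Theorem \ref{dimension}(b), $|S\cap\mathcal Z|=0$, and (C) gives $\Sigma(H)=\Sigma(H_0)$.
\end{proof}

\section{Loss of absolutely continuous spectrum}
Both of our examples use a slowly varying term to sweep resonances across the energy axis, an idea taken from Last \cite{La}. In Theorem \ref{converse}(b) that term belongs to $V$. In Theorem \ref{converse}(a) a Liouville background supplies it.

\begin{lemma}\label{growth}
There is an absolute constant $c_0>0$ with the following property. Let $W,W_1$ be real, bounded and $T$-periodic. Let $-\varphi''+W\varphi=E\varphi$, with $\im(\bar\varphi\varphi')=1$, $\varphi(x+T)=\pm\varphi(x)$ and $|\varphi|^2+|\varphi'|^2\le D$. Suppose that
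\[
\int_0^TW_1|\varphi|^2=0,\qquad\sigma:=\Big|\int_0^TW_1\varphi^2\Big|>0.
\]
Let $W_2$ be a real function on an interval of length $nT$, $n\in\mathbb N$, with
\begin{equation}\label{err}
\Big(D\int_0^T|W_1|\Big)^2+DT\|W_2\|_\infty\le c_0\sigma.
\end{equation}
Then the transfer matrix of $W+W_1+W_2$ across this interval, at energy $E$, has norm at least $D^{-1}e^{n\sigma/5}$.
\end{lemma}
\begin{proof}
Condition \eqref{err} implies $\sigma\le D\int_0^T|W_1|\le c_0$. Use \eqref{prufer} with $\vartheta=0$ and $V=W_1+W_2$. By Picard iteration, the evolution over each period is
\[
y\mapsto y+\gamma\bar y+O(c_0\sigma|y|),\qquad\gamma=\frac i2\int_0^TW_1\bar\varphi^2.
\]
After a fixed rotation of the $y$-plane, the main part is $\operatorname{diag}(1+\sigma/2,1-\sigma/2)$. For small $c_0$, the cone $|\im y|\le\re y$ is invariant, and in it $\re y$ grows by a factor at least $1+\sigma/4\ge e^{\sigma/5}$ per period. Finally, the map $y\mapsto(u,u')$ and its inverse have norm at most $D^{1/2}$.
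\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(b)]
Let $T$ run through a sufficiently rapidly increasing sequence of integers. Put
\[
X=T^{p(1-2\epsilon)},\qquad M=\lceil T^{1+\epsilon}\rceil,\qquad\lambda=T^{-(1+2\epsilon)/\fa}.
\]
Since $p-1>2/\fa$, we can fix $\epsilon>0$ so small that $T^{1+2\epsilon}/X=o(\lambda^2)$. On the disjoint intervals $[X,2X]$ let
\[
V(x)=T^{-1+\epsilon}\frac xX+W_1(x),\qquad W_1(x)=\frac\lambda T\sum_{0<|l|<M}\Big(1-\frac{|l|}M\Big)e^{2\pi ilx/T},
\]
and let $V=0$ elsewhere. Give the linear term the coefficient $T^{-\epsilon}$ and the other terms the coefficients $\lambda(1-|l|/M)$. This exhibits $V$ as an element of $\mathcal W(p,\fa)$. Positivity of the Fej\'er kernel gives $\int_0^T|W_1|\le2\lambda$.

Fix $E>0$. For large $T$ there is $x_1\in[X,3X/2]$ such that the constant $W=T^{-1+\epsilon}x_1/X$ satisfies $k:=\sqrt{E-W}\in\frac\pi T\Z$. Apply Lemma \ref{growth} on $[x_1,x_1+nT]$, with $\varphi=k^{-1/2}e^{ikx}$ and $n=\lceil T^\epsilon/\lambda\rceil$. Here $D\asymp1$, $\sigma\asymp\lambda$, $nT=o(X)$, and $T\|W_2\|_\infty\lesssim T^{1+2\epsilon}/(\lambda X)=o(\lambda)$. We obtain a transfer matrix of norm $\gtrsim e^{cT^\epsilon}$ inside $[0,2X]$. So the bound in (A) fails for every $E>0$. Since $\sigma_{ess}(H)=[0,\infty)$, there is no absolutely continuous spectrum.
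\end{proof}

We turn to part (a). Since $\beta(\omega)>0$, there are $\beta_0>0$ and infinitely many fractions $m/q$ with
\[
\eta:=|q\alpha-m|\le e^{-\beta_0q}.
\]
All limits below are taken along a sufficiently sparse sequence of them. For a constant $M$, let $N$ be the least odd integer exceeding $\eta^{-1/M}$, and put
\[
T=qN,\qquad\lambda=N^{-7/\fa}(\eta/q)^{1/p}.
\]
Note that $q=O(\log N)$. Since $p>2$, we can fix $M$ so large that
\begin{equation}\label{param}
\lambda N^{12}\to0,\qquad\eta N^{15}/\lambda^2\to0.
\end{equation}
For each $q$, choose disjoint intervals $J_l\subset[\eta^{-2},2\eta^{-2}]$, $1\le l\le N^6$, of length $3q/\eta$. Define
\[
V(x)=\lambda\cos(2\pi lx/T)\quad\text{on }J_l,
\]
and $V=0$ outside all these intervals. Using the envelopes $(\eta/q)^{1/p}1_{J_l}$, we see that $V\in\mathcal W(p,\fa)$, because each $q$ contributes $O(1/N)$ to the sum in (iii).

Fix $h>0$ with $2\pi h(1+|\alpha|)<\beta_0/M$. For $U\in\mathcal A_h$ and $0\le t\le1$, let
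\[
U_{q,t}(\theta_1,\theta_2)=U(\theta_1,\theta_2)+\frac tN\cos2\pi(q\theta_2-m\theta_1).
\]
Then $U_{q,t}\to U$ in $\mathcal A_h$, uniformly in $t$. Indicating the dependence on the background by a subscript, put
\[
\mathcal E_R(U)=\{E\in[-R,R]:\ \mathcal L_U(E)=0,\ \|\mathcal T_U(x,E)\|\le R(1+x)\text{ for all }x\ge0\}.
\]
The Lyapunov exponent of analytic cocycles over an irrational rotation is continuous \cite{BJ,AJS}, so $\mathcal L_U(E)$ is continuous in $(U,E)$.

\begin{lemma}\label{sweep}
For all $U$, $E$ and $R$, we have $|\{t\in[0,1]:E\in\mathcal E_R(U_{q,t})\}|\to0$.
\end{lemma}
\begin{proof}
By continuity we may assume $\mathcal L_U(E)=0$. For $\theta\in\T$, consider the $q$-periodic potential
\[
W_{\theta,t}(x)=U_{q,t}(x,\theta+mx/q)=U(x,\theta+mx/q)+\frac tN\cos2\pi q\theta.
\]
The transfer matrices of $U(\theta'+\omega x)$ at $E$ grow subexponentially, uniformly in $\theta'\in\T^2$ \cite{Fu}. On intervals of any fixed length, $W_{\theta,t}$ is uniformly $o(1)$-close to such a potential. By submultiplicativity, its transfer matrices over intervals of length at most $q$ have norm $e^{o(q)}=N^{o(1)}$, uniformly in $\theta$ and $t$.

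As $x_1$ runs through $T\Z$, the point $\alpha x_1\in\T$ moves in steps of size $\eta N$. So for all $\theta$ and $l$, the first half of $J_l$ contains an $x_1\in T\Z$ with
\begin{equation}\label{freeze}
U_{q,t}(\omega(x_1+x))=W_{\theta,t}(x)+O(\eta(N+x)),\qquad x\ge0.
\end{equation}
Let $w(\theta,t)$ be the value at $E$ of the function $w$ from (B) for $W_{\theta,t}$. It is continuous in $\theta$. For given $t$ there are three cases.

\emph{Case 1: $\im w(\theta,t)\ge1/T$ for some $\theta$.} The monodromy matrix of $W_{\theta,t}$ has an eigenvalue of modulus at least $e^{1/N}$. It is therefore diagonalized by a matrix of condition number at most $N^{1+o(1)}$. On the first $N^2$ periods after $x_1$, the full potential differs from $W_{\theta,t}$ by $O(\lambda+\eta N^3)$. By \eqref{param}, this changes each one-period matrix by $o(1/N)$ in the eigenbasis. The cone argument of Lemma \ref{growth} gives a transfer matrix of norm at least $N^{-2}e^{N/5}$.

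\emph{Case 2: $\re w(\theta,t)=\pi j/T$ for some $\theta$ and some integer $j$ not divisible by $N$.} Then $E$ lies in an open band of $W_{\theta,t}$, and the Floquet multipliers are $e^{\pm i\pi j/N}$. The Floquet solution with $\im(\bar\varphi\varphi')=1$ satisfies $\varphi(x+T)=\pm\varphi(x)$ and
\[
|\varphi|^2+|\varphi'|^2\le\frac{N^{o(1)}}{|\sin(\pi j/N)|}\le D:=N^2.
\]
In particular $|\varphi|^2\ge1/D$. Write $\varphi^2=\sum a_le^{2\pi ilx/T}$. The indices $l$ lie in a single nonzero residue class modulo $N$, and
\[
\sum|a_l|^2\ge D^{-2},\qquad\sum(2\pi l/T)^2|a_l|^2\le D^2.
\]
Since $TD^2\le N^6$, some $l$ with $0<|l|\le N^6$ has $|a_l|\ge N^{-5}/3$. As $N$ is odd, $a_{-l}=0$.

Let $W_1=\lambda\cos(2\pi lx/T)$. It is orthogonal on $[0,T]$ to the $q$-periodic function $|\varphi|^2$, and $\sigma=\lambda T|a_l|/2\ge\lambda N^{-4}$. Apply Lemma \ref{growth} with $n=\lceil N^5/\lambda\rceil$, starting from the point $x_1\in J_{|l|}$ in \eqref{freeze}. By \eqref{param}, $nT=o(1/\eta)$, so we stay inside $J_{|l|}$. The left side of \eqref{err} is
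\[
O(\lambda^2N^8+\eta N^{11}/\lambda)=o(\lambda N^{-4}).
\]
Again we get a transfer matrix of norm at least $N^{-2}e^{N/5}$.

If $E\in\mathcal E_R(U_{q,t})$, all transfer matrices inside $[0,2\eta^{-2}]$ have norm $O(N^{4M})$. So for large $q$, neither of these two cases can occur for such $t$.

\emph{Case 3: neither of the above.} By continuity, the range of $\theta\mapsto\re w(\theta,t)$ has length at most $2\pi/T$. Hence
\[
\big|w(0,t)-\re w(1/(4q),t)\big|\le8/T.
\]
The number $w(1/(4q),t)$ does not depend on $t$, while $w(0,t)$ is the value at $E-t/N$ of the function $w$ for $W_{0,0}$. By Lemma \ref{weak}, the set of such $t$ has measure $O(N/T)=O(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(a)]
We use a semicontinuity argument of the kind in \cite{AD}. The set of pairs $(U,E)$ with $E\in\mathcal E_R(U)$ is closed, so $U\mapsto|\mathcal E_R(U)|$ is upper semicontinuous. By Lemma \ref{sweep}, Fubini's theorem and dominated convergence,
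\[
\int_0^1|\mathcal E_R(U_{q,t})|\,dt\to0.
\]
Thus $\{U:|\mathcal E_R(U)|<1/j\}$ is open and dense in $\mathcal A_h$ for all $R,j\in\mathbb N$. For $U$ in the intersection of these sets, $\bigcup_R\mathcal E_R(U)$ is null. By (A) and (C), so is $\Sigma(H)$. On the other hand, $\Sigma(H_0)=\mathcal Z$ has positive measure by Proposition \ref{rot}.
\end{proof}

\end{document}
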